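\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Pointwise Convergence for NLS: a Short Proof]{A Short Proof of Pointwise Convergence for the Nonlinear Schr\"odinger Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compaan, Luc\`a and Staffilani proved that subcritical solutions of the nonlinear Schr\"odinger equation on $\R^d$ and $\T^d$ converge almost everywhere to their data, at the regularity known to suffice for the free equation. They also proved that in some cubic cases the Duhamel term tends to zero uniformly. We give a short proof of both statements in their full range, without Bourgain spaces, truncated flows or paradifferential calculus. The main point is that the nonlinearity lies in $L^1_tH^s_x$, even on the torus, so that the linear maximal estimate applies under the Duhamel integral.
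\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be $\R$ or $\T=\R/2\pi\Z$, and consider the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=\cN(u),\\
u(x,0)=f(x),
\end{cases}
\qquad x\in\Omega^d,\qquad \cN(z)=\pm|z|^{p-1}z .
\end{equation}
Carleson's problem asks how much Sobolev regularity of $f$ forces $u(x,t)$ to tend to $f(x)$ almost everywhere as $t\to0$.

For the free equation on $\R$ the answer is $s\ge\frac14$, by Carleson \cite{Car} and Dahlberg--Kenig \cite{DK}. On $\R^d$ the threshold is $\frac{d}{2(d+1)}$, by Bourgain \cite{B16}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}.

On $\T^d$ the argument of Moyua--Vega \cite{MV} shows that $s>\frac d{d+2}$ is enough; see \cite{WZ,CLS}. The recent preprints \cite{CGZ,GT} show that this exponent cannot be lowered when $d\ge2$. We set
\[
s_{\R^d}:=\frac d{2(d+1)},\qquad s_{\T^d}:=\frac d{d+2},\qquad s_c:=\frac d2-\frac2{p-1}.
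\]

The nonlinear problem was taken up by Compaan--Luc\`a--Staffilani. Our purpose is to give a simpler proof of their main deterministic result, \cite[Theorem 1.1]{CLS}. Their theorems on random data are not considered here.

\begin{theorem}\label{Main}
Let $p\ge3$ and $f\in H^s(\Omega^d)$, and let $u$ be the corresponding solution of \eqref{NLS}.
\begin{enumerate}
\item[(i)] Suppose that $s>\max(s_{\Omega^d},s_c)$, or that $\Omega^d=\R$, $p<9$ and $s\ge\frac14$. Then
\[
\lim_{t\to0}u(x,t)=f(x)\quad\text{for a.e. }x\in\Omega^d .
\]
\item[(ii)] Suppose that $p=3$, that $\Omega^d$ is $\R$, $\R^2$ or $\T$, and that $s>\frac d6$. On $\T$ take the nonlinearity in the Wick ordered form
\begin{equation}\label{Wick}
\cN(u)=\pm(|u|^2-2\mu)u,\qquad \mu(t)=\frac1{2\pi}\int_\T|u(x,t)|^2\,dx .
\end{equation}
Then $u(\cdot,t)-e^{it\Delta}f$ is a continuous function, and
\[
\lim_{t\to0}\ \sup_{x\in\Omega^d}|u(x,t)-e^{it\Delta}f(x)|=0 .
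\]
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii), and in (i) when $s>1$, our proof applies to every distributional solution in $C([0,\delta];H^s)$. In the remaining cases we construct the solution and check that it is the one used in \cite{CLS}, so no well-posedness theorem is quoted. Pointwise values in (i) are those of the limit of the frequency truncations $P_{\le N}u$ in $L^2_{\rm loc}(\Omega^d;C[0,\delta])$, which we show to exist.
\end{remark}

\begin{remark}
The Wick ordering on $\T$ is prescribed in a footnote to the introduction of \cite{CLS}. It changes the solution only by a phase depending on $t$, but (ii) is false without it; see Remark \ref{Phase}.
\end{remark}

The proof of (i) in \cite{CLS} shows that the frequency truncated flows converge in the Bourgain space $X^{s,\frac12+}$. This rests on a paradifferential estimate for $\cN(u)-\cN(v)$ in $X^{s,-\frac12+}$. The later papers \cite{LM,EM} follow the same scheme, and \cite{Choi} also works in $X^{s,b}$. Part (ii) is obtained in \cite{CLS} by placing the Duhamel term in $H^{\frac d2+}$, through bilinear refinements of Strichartz estimates on $\R^d$ and through the smoothing theorem of Erdo\u gan--Tzirakis \cite{ET} on $\T$.

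We argue as follows. For $s>1$, part (i) is a consequence of the fundamental theorem of calculus. This disposes of all dimensions $d\ge4$ and of the limited smoothness of $\cN$. For $s<1$ we show that $\cN(u)\in L^1_tH^s_x$, after which (i) follows from the linear theory by Minkowski's inequality. Both this bound and the existence of $u$ come from one estimate for free solutions,
\[
\big\||e^{it\Delta}f|^{p-1}e^{it\Delta}g\big\|_{L^1_tL^2_x}\lesssim\|f\|_{H^s}^{p-1}\|g\|_{L^2}.
\]
Its left side is a power of a seminorm in $f$. Hence one frequency scale can be treated at a time, and it does not matter whether $p$ is an odd integer. For (ii) we bound the supremum directly instead of gaining derivatives. We use the dispersive estimate on $\R^d$ and one integration by parts on $\T$.

Most of the devices involved are known. Estimating $\cN(u)$ in $L^1_tH^s_x$ through an $L^q_tL^\infty_x$ norm is the approach of Burq--G\'erard--Tzvetkov \cite{BGT}. With the bounds of Lemma \ref{Sup} it misses part of the range on $\T^3$, and there we add Bourgain's decomposition into cubes \cite{B93}. The use of Weyl sums and mixed norms on tori also goes back to Bourgain \cite{B93,B07}. We contract in a weaker metric as in Kato \cite{Kato}, and use finite differences as in Cazenave--Weissler \cite{CW}. The case $s>1$ adapts the classical linear argument, for which see Cowling \cite{Cow}. Bona--Saut \cite{BS} used the dispersive kernel to prove continuity of a Duhamel term. The integration by parts on $\T$ is the first step of the normal form method of \cite{BIT,GKO,ET}.

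\subsection{Notations and terminology}
Time norms are taken over $[0,\delta]$, where $0<\delta\le1$. Negative times are covered by the symmetry $u(x,t)\mapsto\bar u(x,-t)$. Implicit constants may depend on $d$, $p$, $s$ and other fixed exponents, but not on $\delta$ or $N$. We write $A\lesssim N^{a+}$ if $A\le C_\varepsilon N^{a+\varepsilon}$ for every $\varepsilon>0$.

The Fourier projection onto a set $Q$ is $P_Q$, and $P_{\le N}$, $N\ge1$, is the projection onto $\{|\xi|\le N\}$. We put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N=2,4,8,\dots$. Bernstein's inequality means $\|P_{\le N}f\|_{L^r}\lesssim N^{\frac d2-\frac dr}\|f\|_{L^2}$, for $2\le r\le\infty$.

\section{Preliminaries}

Apart from textbook facts we use two published theorems on the free equation. Both are also used in \cite{CLS}. The first is the maximal estimate
\begin{equation}\label{Max}
\Big\|\sup_{0\le t\le1}|e^{it\Delta}f|\Big\|_{L^2(B)}\lesssim\|f\|_{H^s}
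\end{equation}
for unit balls $B\subset\R^d$. It holds for $s\ge\frac14$ if $d=1$ \cite{Car,KR}, and for $s>s_{\R^d}$ if $d\ge2$ \cite{DGL,DZ}. The second is the periodic Strichartz estimate \cite{B93,BD}: for a cube $Q$ of side $N$,
\begin{equation}\label{Str}
\|e^{it\Delta}P_Qf\|_{L^r(\T^d\times[0,1])}\lesssim N^{0+}\|P_Qf\|_{L^2},\qquad r=2+\frac4d .
\end{equation}
The position of $Q$ is irrelevant, by Galilean invariance. Estimate \eqref{Str} also holds for $f$ with values in a separable Hilbert space: expand in an orthonormal basis and use the triangle inequality in $L^{r/2}$.

For $\phi\in C^1[0,\delta]$ and $r\ge2$, the fundamental theorem of calculus gives
\begin{equation}\label{FTC}
\sup_t|\phi(t)|^r\le|\phi(0)|^r+r\int_0^\delta|\phi|^{r-1}|\phi'|\,dt .
\end{equation}

Let $E^s$ be the space of $u\in C([0,\delta];H^s)$ such that $F=(i\partial_t+\Delta)u$ belongs to $L^1_tH^s_x$, with norm
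\[
\|u\|_{E^s}:=\|u(0)\|_{H^s}+\|F\|_{L^1_tH^s_x}.
\]
By Duhamel's formula such a function is dominated by free solutions,
\begin{equation}\label{Dom}
|u(t)|\le|e^{it\Delta}u(0)|+\int_0^\delta\big|e^{it\Delta}\big(e^{-it'\Delta}F(t')\big)\big|\,dt',
\end{equation}
and the $H^s$ norms of their data add up to $\|u\|_{E^s}$.

\section{Almost Everywhere Convergence}

\subsection{The Linear Schr\"odinger Equation on $\T^d$ and $\R^d$}

We begin by adding a forcing term to the linear convergence theorem.

\begin{proposition}\label{Lin}
Let $s>s_{\Omega^d}$, or $s\ge\frac14$ if $\Omega^d=\R$. If $u\in E^s$, then $t\mapsto u(x,t)$ is continuous on $[0,\delta]$ for a.e.\ $x$.
\end{proposition}

\begin{proof}
First, \eqref{Max} also holds on the torus, with $B=\T^d$, by the argument of \cite{MV}. Apply \eqref{FTC} with $r=2+\frac4d$ to $e^{it\Delta}P_Nf(x)$ and integrate in $x$. Bernstein's inequality, H\"older's inequality and \eqref{Str} for $P_Nf$ and $\Delta P_Nf$ give
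\[
\Big\|\sup_{0\le t\le1}|e^{it\Delta}P_Nf|\Big\|_{L^r}^r\lesssim N^{2+}\|P_Nf\|_{L^2}^r .
\]
Since $\frac2r=s_{\T^d}<s$, we can take $r$-th roots and sum in $N$.

In both settings, \eqref{Dom}, \eqref{Max} and Minkowski's inequality now yield
\[
\Big\|\sup_t|P_{\le N}u-P_{\le M}u|\Big\|_{L^2(B)}\lesssim\|P_{\le N}u-P_{\le M}u\|_{E^s}.
\]
The right side tends to zero as $M,N\to\infty$, by dominated convergence. So the continuous functions $P_{\le N}u$ converge in $L^2(B;C[0,\delta])$. For each $t$ the limit represents $u(t)$.
\end{proof}

We also need bounds with the supremum taken in $x$.

\begin{lemma}\label{Sup}
Let $2\le q<\infty$. Put $\kappa=0$ if $\Omega=\R$ and $\kappa=\frac d4$ if $\Omega=\T$. Then
\[
\|e^{it\Delta}P_{\le N}f\|_{L^q_tL^\infty_x}\lesssim N^{\max(\kappa,\frac d2-\frac2q)+}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may replace $e^{it\Delta}P_{\le N}$ by $T=e^{(N^{-2}/2+it)\Delta}$. Let $k(t)$ be the supremum of the modulus of the kernel of $e^{(N^{-2}+it)\Delta}$ in dimension one. The kernel of $TT^*$ is bounded by $k(t-t')^d$, so Young's inequality gives
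\[
\|T\|_{L^2\to L^q_tL^\infty_x}\le\|k\|_{L^m(-1,1)}^{d/2},\qquad m=\frac{dq}2 .
\]
On $\R$ we have $k(t)\lesssim(N^{-2}+|t|)^{-1/2}$. Hence $\|k\|_{L^m}\lesssim N^{\max(0,1-\frac2m)+}$, as required.

On $\T$ we need $\|k\|_{L^m}\lesssim N^{\max(\frac12,1-\frac2m)+}$. As $k\lesssim N$, H\"older's inequality reduces this to $m=4$. Expanding the square, as in Weyl's method,
\[
\Big|\sum_{n\in\Z}e^{-\frac{n^2}{N^2}}e^{i(nx-n^2t)}\Big|^2
=\sum_{h\in\Z}e^{-\frac{h^2}{2N^2}}e^{ihx}\sum_{n\in\Z+\frac h2}e^{-\frac{2n^2}{N^2}}e^{-2ihnt}.
\]
A Gaussian has positive Fourier transform. By Poisson summation, the modulus of the inner sum is therefore at most the same sum taken over $n\in\Z$. Thus
\[
k(t)^2\le\sum_{h,n\in\Z}e^{-\frac{h^2}{2N^2}-\frac{2n^2}{N^2}}e^{-2ihnt}=:\sum_{\ell\in\Z}c_\ell\,e^{-2i\ell t}.
\]
Here $c_0\lesssim N$, and the divisor bound gives $c_\ell\lesssim|\ell|^{0+}e^{-2|\ell|/N^2}$ for $\ell\ne0$. By Parseval's identity, $\|k\|_{L^4}^4\lesssim\sum_\ell c_\ell^2\lesssim N^{2+}$.
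\end{proof}

\subsection{The NLS Equation on $\T^d$ and $\R^d$ (Theorem \ref{Main}(i))}

The following lemma is the main estimate. Its proof is given at the end of the section.

\begin{lemma}\label{Key}
Let $p$ and $s$ be as in Theorem \ref{Main}(i), with $s<1$. There is $\theta>0$ such that
\begin{equation}\label{KeyEst}
\big\||e^{it\Delta}f|^{p-1}e^{it\Delta}g\big\|_{L^1_tL^2_x}\lesssim\delta^\theta\|f\|_{H^s}^{p-1}\|g\|_{L^2}.
\end{equation}
The function $g$ may take values in a separable Hilbert space $\cH$.
\end{lemma}

We will use twice that, for fixed $v$, the quantity
\begin{equation}\label{Semi}
\big\||u|^{p-1}v\big\|_{L^1_tL^2_x}^{\frac1{p-1}}=\big\|u\,|v|^{\frac1{p-1}}\big\|_{L^{p-1}_tL^{2(p-1)}_x}
\end{equation}
is a weighted Lebesgue norm of $u$, and so obeys Minkowski's inequality.

\begin{proposition}\label{Local}
Let $p$ and $s$ be as in Lemma \ref{Key}, and let $f\in H^s$. For small $\delta$, problem \eqref{NLS} has a unique solution in $E^s$. Any solution in $X^{s,b}_\delta$ with $b>\frac12$ belongs to $E^s$.
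\end{proposition}

\begin{proof}
By \eqref{Dom} and Minkowski's inequality, first in $u$ and then in $v$, Lemma \ref{Key} implies
\begin{equation}\label{KeyE}
\big\||u|^{p-1}v\big\|_{L^1_tL^2_x}\lesssim\delta^\theta\|u\|_{E^s}^{p-1}\|v\|_{E^0},
\end{equation}
where $v$ may be $\cH$-valued. All we need to know about $\cN$ is that $\cN(0)=0$ and
\begin{equation}\label{Lip}
|\cN(z)-\cN(z')|\lesssim(|z|^{p-1}+|z'|^{p-1})|z-z'| .
\end{equation}
It follows at once that
\begin{equation}\label{Diff}
\|\cN(u)-\cN(v)\|_{L^1_tL^2_x}\lesssim\delta^\theta\big(\|u\|_{E^s}^{p-1}+\|v\|_{E^s}^{p-1}\big)\|u-v\|_{E^0}.
\end{equation}

Now take $\cH=L^2(\R^d,|h|^{-d-2s}dh)$, and let $D\phi(x)\in\cH$ be the function $h\mapsto\phi(x+h)-\phi(x)$. As $0<s<1$, Plancherel's theorem gives $\|\phi\|_{H^s}\sim\|\phi\|_{L^2}+\|D\phi\|_{L^2}$. Moreover
\[
\|D\cN(\phi)\|_{L^2}\lesssim\big\||\phi|^{p-1}D\phi\big\|_{L^2},
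\]
since the two terms produced by \eqref{Lip} are exchanged by $(x,h)\mapsto(x+h,-h)$. The operator $D$ commutes with $i\partial_t+\Delta$, so $\|Du\|_{E^0}\lesssim\|u\|_{E^s}$. Taking $v=u$ and $v=Du$ in \eqref{KeyE}, we obtain
\begin{equation}\label{NonlinEst}
\|\cN(u)\|_{L^1_tH^s_x}\lesssim\delta^\theta\|u\|_{E^s}^p .
\end{equation}

The ball $\{\|u\|_{E^s}\le2\|f\|_{H^s}\}$ is complete in the metric of $E^0$, by Fatou's lemma. For small $\delta$, \eqref{NonlinEst} and \eqref{Diff} show that
\[
u\mapsto e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}\cN(u(t'))\,dt'
\]
is a contraction of this ball. This gives existence. Uniqueness in $E^s$ follows from \eqref{Diff} on successive short intervals.

The last assertion serves only to identify our solution with that of \cite{CLS}. By definition, an element of $X^{s,b}_\delta$ has the form $u(t)=\int_\R e^{i\lambda t}e^{it\Delta}g_\lambda\,d\lambda$ on $[0,\delta]$, with $\int(1+\lambda^2)^b\|g_\lambda\|_{H^s}^2\,d\lambda<\infty$. For $b>\frac12$ this implies $\int\|g_\lambda\|_{H^s}\,d\lambda<\infty$. Using this formula in place of \eqref{Dom}, for $u$ and for $Du$, the proof of \eqref{NonlinEst} gives $\cN(u)\in L^1_tH^s_x$. If $u$ is a solution, it therefore lies in $E^s$.
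\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
If $s<1$, combine Propositions \ref{Local} and \ref{Lin}. If $s=1$, first decrease $s$ slightly, which preserves the hypothesis.

Let $s>1$, and let $u\in C([0,\delta];H^s)$ be any solution. Put $\sigma=\max(1,s_c)<s$. Since
\[
\frac d2-\frac d{p+1}=\frac{(p-1)s_c+2}{p+1}\le\sigma,
\]
we have $H^\sigma\subset L^{p+1}$ and, by duality, $L^{(p+1)/p}\subset H^{-\sigma}$. The equation then gives $\partial_tu\in C([0,\delta];H^{-\sigma})$. By \eqref{FTC} with $r=2$,
\[
\Big\|\sup_t|P_Nu|\Big\|_{L^2}^2\le\|P_Nf\|_{L^2}^2+2\int_0^\delta\|P_Nu\|_{L^2}\|P_N\partial_tu\|_{L^2}\,dt\le C_uN^{\sigma-s}.
\]
Hence $\sum_NP_Nu$ converges in $L^2(\Omega^d;C[0,\delta])$, and $u(x,\cdot)$ is continuous for a.e.\ $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Key}]
We always have $s>s_c$, because on $\R$ the condition $p<9$ means $s_c<\frac14$. Since $\frac d2-1\le s_c<s<1$, we also have $d\le3$.

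Write $U=e^{it\Delta}f$ and $V=e^{it\Delta}g$. It is enough to find $\sigma<s$ such that
\begin{equation}\label{OneScale}
\big\||U|^{p-1}V\big\|_{L^1_tL^2_x}\lesssim N^{(p-1)\sigma}
\qquad\text{if } f=P_{\le N}f,\quad\|f\|_{L^2}=\|g\|_{L^2}=1 .
\end{equation}
Indeed, Bernstein's inequality also bounds the left side by $C\delta N^{(p-1)d/2}$. A weighted geometric mean of the two bounds inserts a factor $\delta^\theta$ in \eqref{OneScale}, with a slightly larger $\sigma<s$. Then \eqref{KeyEst} follows by summing over the pieces $P_Nf$ in the norm \eqref{Semi}.

\subsubsection*{Case $\Omega^d\ne\T^3$}
Here $s>\kappa$, since $\frac d4\le\frac d{d+2}$ for $d\le2$. Lemma \ref{Sup} with $q=p-1$ gives
\[
\big\||U|^{p-1}V\big\|_{L^1_tL^2_x}\le\|U\|_{L^{p-1}_tL^\infty_x}^{p-1}\|V\|_{L^\infty_tL^2_x}\lesssim N^{(p-1)\max(\kappa,s_c)+}.
\]

\subsubsection*{Case $\Omega^d=\T^3$}
Partition $\Z^3$ into cubes $Q$ of side $N$, and set
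\[
\Gamma(t)=\Big(\sum_Q\|P_QV(t)\|_{L^{10/3}_x}^2\Big)^{1/2}.
\]
By \eqref{Str} and Minkowski's inequality, $\|U\|_{L^{10/3}_{x,t}}+\|\Gamma\|_{L^{10/3}_t}\lesssim N^{0+}$. At each time the Fourier supports of the products $U\,P_QV$ have bounded overlap. Hence
\[
\|UV\|_{L^2_x}\lesssim\Big(\sum_Q\|U\,P_QV\|_{L^2_x}^2\Big)^{1/2}\le\|U\|_{L^5_x}\,\Gamma\le\|U\|_{L^\infty_x}^{1/3}\|U\|_{L^{10/3}_x}^{2/3}\,\Gamma .
\]
Multiply by $\|U\|_{L^\infty_x}^{p-2}$ and integrate in $t$, using H\"older's inequality with $\frac12+\frac15+\frac3{10}=1$. With $q=2p-\frac{10}3$ we get
\[
\big\||U|^{p-1}V\big\|_{L^1_tL^2_x}\lesssim\|U\|_{L^q_tL^\infty_x}^{q/2}\|U\|_{L^{10/3}_{x,t}}^{2/3}\|\Gamma\|_{L^{10/3}_t}\lesssim N^{0+}\|U\|_{L^q_tL^\infty_x}^{q/2}.
\]
Since $p\ge3$ we have $q\ge\frac83$, that is, $\frac32-\frac2q\ge\frac34=\kappa$. Lemma \ref{Sup} therefore bounds the right side by $N^{\frac{3q}4-1+}=N^{(p-1)s_c+}$. This proves \eqref{OneScale}.
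\end{proof}

\section{Uniform Convergence}

This section is independent of the previous two. Throughout it $p=3$, $s>\frac d6$, and $u\in C([0,\delta];H^s)$ is any solution. Constants may depend on $\|u\|_{L^\infty_tH^s_x}$. Since $H^{d/6}\subset L^3$, we have $\cN(u)\in C([0,\delta];L^1)$, and Duhamel's formula holds.

\subsection{The Cubic NLS Equation on $\R^d$, $d=1,2$ (Theorem \ref{Main}(ii))}

After decreasing $s$, we may write $s=\frac d6+\varepsilon$ with $0<\varepsilon\le\frac d6$. Let $\phi=u(t')$ and $0<\tau\le1$, and put $N=\tau^{-1/2}$ and $\psi=P_{\le N}\phi$. The dispersive estimate and the embedding $H^{d/6}\subset L^3$ give
\[
\|e^{i\tau\Delta}(\cN(\phi)-\cN(\psi))\|_{L^\infty}\lesssim\tau^{-\frac d2}\big(\|\phi\|_{L^3}^2+\|\psi\|_{L^3}^2\big)\|\phi-\psi\|_{L^3}\lesssim N^{d-\varepsilon}.
\]
The frequencies of $\cN(\psi)$ have size at most $3N$. So Bernstein's inequality and the embedding $H^{d/3}\subset L^6$ give
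\[
\|e^{i\tau\Delta}\cN(\psi)\|_{L^\infty}\lesssim N^{\frac d2}\|\psi\|_{L^6}^3\lesssim N^{d-3\varepsilon}.
\]
Thus $\|e^{i\tau\Delta}\cN(u(t'))\|_{L^\infty}\lesssim\tau^{(\varepsilon-d)/2}$, which is integrable at $\tau=0$ for $d\le2$. Consequently
\[
\|u(t)-e^{it\Delta}f\|_{L^\infty}\lesssim\int_0^t(t-t')^{\frac{\varepsilon-d}2}\,dt'\lesssim t^{1-\frac d2+\frac\varepsilon2}\longrightarrow0 .
\]
Continuity in $x$ follows by dominated convergence, because $e^{i\tau\Delta}$ maps $L^1$ to continuous functions. \qed

\subsection{The Cubic NLS Equation on $\T$ (Theorem \ref{Main}(ii))}

Write $u(x,t)=\sum_nv_n(t)e^{i(nx-n^2t)}$. It suffices to show that $\|v(t)-v(0)\|_{\ell^1}$ is finite and tends to zero with $t$. With the nonlinearity \eqref{Wick} the equation reads
\begin{equation}\label{ODE}
\pm i\,v_n'=\sum_{j,k\ne0}e^{2ijkt}A_{njk}-|v_n|^2v_n,\qquad A_{njk}:=v_{n+j}\,\overline{v_{n+j+k}}\,v_{n+k}.
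\end{equation}
Since $s>\frac16$, H\"older's inequality shows that $v(t)$ is bounded in $\ell^r$ for some $r\in(1,\frac32)$. By Young's inequality the sum in \eqref{ODE} converges absolutely, and $v'(t)$ is bounded in $\ell^\rho$, where $\frac1\rho=\frac3r-2>0$.

Let $w_j=1/|j|$ for $j\ne0$, and $w_0=0$. Convolution with $w$ maps $\ell^\alpha$ to $\ell^\beta$ whenever $1\le\alpha<\beta$. So for exponents $r_i\in[1,\infty)$ with $\frac1{r_1}+\frac1{r_2}+\frac1{r_3}>1$, H\"older's inequality gives
\begin{equation}\label{Tri}
\sum_n\sum_{j,k\ne0}\frac{|a_{n+j}\,b_{n+j+k}\,c_{n+k}|}{|jk|}
=\big\|(w*|a|)\,b\,(w*|c|)\big\|_{\ell^1}
\lesssim\|a\|_{\ell^{r_1}}\|b\|_{\ell^{r_2}}\|c\|_{\ell^{r_3}}.
\end{equation}

Now integrate \eqref{ODE} over $[0,t]$. The last term contributes $O(t)$ to the $\ell^1$ norm. In the others we integrate by parts, using the primitive of $e^{2ijkt'}$ that vanishes at $t'=t$:
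\[
\Big|\int_0^te^{2ijkt'}A_{njk}\,dt'\Big|\le\min\Big(t,\frac1{|jk|}\Big)|A_{njk}(0)|+\int_0^t\frac{|A_{njk}'|}{|jk|}\,dt' .
\]
Sum over $n$ and over $j,k\ne0$. The first sum is finite by \eqref{Tri} with exponents $(2,2,2)$, and tends to zero by dominated convergence. The second is $O(t)$, by the product rule and \eqref{Tri} with the three orderings of $(\rho,2,2)$. This completes the proof of Theorem \ref{Main}. \qed

\begin{remark}\label{Phase}
Let $u$ solve the equation on $\T$ with $\cN(u)=\pm|u|^2u$, and put $\vartheta(t)=2\int_0^t\mu$. Then $e^{\pm i\vartheta}u$ solves the Wick ordered equation, so
\[
\|u(t)-e^{\mp i\vartheta(t)}e^{it\Delta}f\|_{L^\infty}\longrightarrow0 .
\]
For $s>\frac12$ the phase can be dropped, by Sobolev embedding. For $\frac16<s\le\frac12$ it cannot. Take $f\in H^s\setminus L^\infty$ and $t=2\pi/m$, with $m$ a large integer. The symbol of $e^{-it\Delta}$ is $m$-periodic, so this operator is a finite linear combination of translations. Hence $e^{it\Delta}f$ is unbounded. As $0<\vartheta(t)<2\pi$, the function $u(t)-e^{it\Delta}f$ is unbounded too.
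\end{remark}

\end{document}
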